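# Completeness of the ZX&-calculus by counting witnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Comfort's theorem that the ZX&-calculus is universal and complete for matrices of natural numbers whose dimensions are powers of two. Once its outputs are bent into inputs, every diagram counts the witnesses of a Boolean predicate. If two predicates have equally many witnesses, then both diagrams are equal to the diagram that counts the graph of a bijection between the witnesses. Beyond the laws of Boolean rings, the argument uses two equations, and it relies on no earlier completeness theorem. It also applies to the (co)unit completion of the category $\mathsf{TOF}$. This recovers Comfort's isomorphism between that prop and ZX& without deriving the axioms of either in the other.

## 1 Introduction

The ZX&-calculus is generated by the copying spiders, the addition spiders with phases $0$ and $\pi$, and the and gate. Comfort [5] proved that it presents the prop of $2^n\times 2^m$ matrices over $\mathbb N$. This paper proves that theorem directly, scalars included. We show that these matrices are presented by the Boolean functions together with one state $\eta$, which sums over a bit, and one effect $\tau$, which demands that a bit be true. Two equations suffice: $\tau$ splits conjunctions, and testing for equality is a cap for the cup obtained by copying $\eta$. In ZX& the first equation is an axiom and the second is an instance of spider fusion.

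The proof in [5] starts from the completeness theorem for Toffoli circuits [3]. It identifies the Cartesian and counital completions of a discrete inverse category, computes a pushout of props, and then translates the axioms of two calculi in both directions. The closest later work is that of Gao, Shaikh and Kissinger [7]. They prove completeness of a language over any finite field and identify its $\mathbb F_2$ case with ZX&. Their route passes through structured cospans of commutative algebras and the Nullstellensatz. Wang [11] treats matrices over any commutative semiring, using different axioms and a normal form modelled on elementary row operations. The present proof needs none of these constructions. Its normal form is reached by sliding generators along wires, and two normal forms are compared by applying one short lemma twice.

Several ingredients are borrowed. The presentation of Boolean circuits is classical (see Lafont [9]), and we include its proof. Diagrams that count satisfying assignments appear in [1], and the pseudonormal form of [7] is a close relative of our Lemma 3.3. Our first equation is Comfort's axiom [ZX&.16], which Bonchi and Cioffo [2] also use for partial Boolean circuits. Lemma 3.4 is the one-point rule of predicate logic. Comparing two descriptions by adjoining to each the variables of the other is the idea behind Tietze's theorem on group presentations [10].

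The reader needs only props and their string diagrams. Section 2 treats Boolean circuits. Section 3 contains the counting argument. Section 4 applies it to ZX&, and then to the (co)unit completion of $\mathsf{TOF}$. Only this second application uses the theorem of [3].

## 2 Boolean circuits and multirelations

We write $f;g$ for "$f$, then $g$". The identity on $n$ wires is $1_n$, with $1=1_1$, and $\sigma_{k,l}$ exchanges $k$ wires with $l$ wires. Prop morphisms are strict symmetric monoidal functors that fix objects. An **effect** is a map $n\to 0$.

**Definition 2.1.** The prop $\mathsf{Mat}_2(\mathbb N)$ has as maps $n\to m$ the matrices $M:\mathbb F_2^n\times\mathbb F_2^m\to\mathbb N$. Composition is $(M;N)(x,z)=\sum_y M(x,y)N(y,z)$, the tensor is the Kronecker product, and the dagger is the transpose.

The subprop $\mathsf{Bool}$ consists of all functions $\mathbb F_2^n\to\mathbb F_2^m$, each identified with the $0/1$ matrix of its graph. A **predicate** is a map $n\to1$ of $\mathsf{Bool}$.

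A span of finite sets $\mathbb F_2^n\leftarrow S\to\mathbb F_2^m$ is determined up to isomorphism by the number of elements of $S$ over each pair $(x,y)$, and pullback multiplies the resulting matrices. So $\mathsf{Mat}_2(\mathbb N)$ is also the prop of such spans, called qubit multirelations in [5].

In $\mathsf{Bool}$, we write $\Delta_n:n\to 2n$ for copying, $\varepsilon_n:n\to0$ for discarding, and $\mathsf{eq}_n:2n\to1$ for the equality test. The subscript is omitted when $n=1$. The pairing of $f$ and $g$ is $\langle f,g\rangle=\Delta_n;(f\otimes g)$.

**Lemma 2.2.** *The prop $\mathsf{Bool}$ is presented by the generators*
$$\Delta:1\to2,\qquad \varepsilon:1\to0,\qquad \mathsf{xor},\mathsf{and}:2\to1,\qquad \mathsf{false},\mathsf{true}:0\to1$$
*and the following equations.*

- **[B.1]** *$(\Delta,\varepsilon)$ is a cocommutative comonoid.*
- **[B.2]** *$(\mathsf{xor},\mathsf{false})$ and $(\mathsf{and},\mathsf{true})$ are commutative monoids, and each forms a bialgebra with $(\Delta,\varepsilon)$.*
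- **[B.3]** $\Delta;\mathsf{xor}=\varepsilon;\mathsf{false}$ *and* $\Delta;\mathsf{and}=1$.
- **[B.4]** $(1\otimes\mathsf{xor});\mathsf{and}=(\Delta\otimes1_2);(1\otimes\sigma_{1,1}\otimes1);(\mathsf{and}\otimes\mathsf{and});\mathsf{xor}$.

*Proof.* Let $\mathbb B$ be the prop so presented. The equations are true of functions, so there is a prop morphism $\mathbb B\to\mathsf{Bool}$.

By [B.1] and [B.2], every generator commutes with copying and discarding, and hence so does every map of $\mathbb B$. Each map $n\to m$ is therefore the pairing of its $m$ components, as in [6]. It remains to show that $\mathbb B(n,1)\to\mathsf{Bool}(n,1)$ is a bijection.

On $\mathbb B(n,1)$ put $f+g=\langle f,g\rangle;\mathsf{xor}$ and $f\cdot g=\langle f,g\rangle;\mathsf{and}$. By [B.2]–[B.4], this is a commutative ring in which $f+f=0$ and $f\cdot f=f$. It is generated by the projections $x_1,\dots,x_n$, because each layer of a circuit only copies, drops, exchanges, adds or multiplies components, or inserts a constant. Every element is thus a sum of distinct square-free monomials, so there are at most $2^{2^n}$ elements. Each of the $2^{2^n}$ predicates $p$ is the image of an element, namely $\sum_{a:\,p(a)=1}\prod_i(x_i+a_i+1)$. The map is therefore bijective. ∎

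## 3 Counting props

We now add summation and testing to the Boolean functions.

**Definition 3.1.** A **counting prop** is a prop $\mathbb X$ with a prop morphism $J:\mathsf{Bool}\to\mathbb X$ and maps $\eta:0\to1$ and $\tau:1\to0$. We require that $\eta$, $\tau$ and the image of $J$ generate $\mathbb X$ and that, with $J$ left implicit,

- **[C.1]** $\mathsf{and};\tau=\tau\otimes\tau$,
- **[C.2]** $\big(1\otimes(\eta;\Delta)\big);\big((\mathsf{eq};\tau)\otimes1\big)=1$.

A **standard interpretation** of $\mathbb X$ is a prop morphism $[\![-]\!]:\mathbb X\to\mathsf{Mat}_2(\mathbb N)$ that sends $Jf$ to $f$, sends $\eta$ to $|0\rangle+|1\rangle$, and sends $\tau$ to $\langle1|$.

Fix a counting prop $\mathbb X$. Since $J$ is a prop morphism, every true equation between Boolean functions holds in $\mathbb X$. Put
$$\cup_n=\eta^{\otimes n};\Delta_n,\qquad \cap_n=\mathsf{eq}_n;\tau,$$
and let $\mathsf{and}_n$ be the conjunction of $n$ bits, with $\mathsf{and}_0=\mathsf{true}$.

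**Lemma 3.2.** *For all $n\ge0$:*

1. $\mathsf{and}_n;\tau=\tau^{\otimes n}$,
2. $(1_n\otimes\cup_n);(\cap_n\otimes1_n)=1_n$,
3. $(1_n\otimes\eta^{\otimes n});\cap_n=\varepsilon_n$.

*Proof.* (1) For $n\geq1$, iterate [C.1]. For $n=0$, let $s$ be the scalar $\mathsf{true};\tau$. Precomposing [C.1] with $1\otimes\mathsf{true}$ gives $\tau=\tau\otimes s$. As $\tau$ occurs on the left of [C.2], it follows that $1=1\otimes s$. Placing both sides between $\mathsf{true}$ and $\varepsilon$ gives $1_0=s$.

(2) The predicate $\mathsf{eq}_n$ is a conjunction of $n$ one-bit tests. By (1), $\cap_n$ consists of $n$ copies of $\cap_1$, the $i$th on wires $i$ and $n+i$. The map $\cup_n$ is built from $\cup_1$ in the same way. So the claim is $n$ parallel copies of [C.2].

(3) Postcompose (2) with $\varepsilon_n$ and use $\Delta_n;(1_n\otimes\varepsilon_n)=1_n$. ∎

For a predicate $p:n+k\to1$, define the effect
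$$\#_k\,p=(1_n\otimes\eta^{\otimes k});p;\tau\ :\ n\to0 .$$
Under a standard interpretation, its entry at $z\in\mathbb F_2^n$ is the number of **witnesses** for $z$, that is, of $x\in\mathbb F_2^k$ with $p(z,x)=1$.

**Lemma 3.3.** *Every effect of $\mathbb X$ has the form $\#_k\,p$.*

*Proof.* Draw the effect as a diagram in the generators. Since $\eta$ has no inputs and $\tau$ has no outputs, we can slide every $\eta$ to the start and every $\tau$ to the end. What lies between consists of Boolean functions and symmetries, so it is a single Boolean function $f:n+k\to l$. The effect is thus $(1_n\otimes\eta^{\otimes k});f;\tau^{\otimes l}$. By Lemma 3.2(1), this is $\#_k(f;\mathsf{and}_l)$. ∎

The next lemma removes a sum over variables whose values are determined.

**Lemma 3.4.** *Let $p:j\to1$ and $u:j\to l$ be Boolean functions, and let $r:j+l\to1$ be the predicate*
$$r(w,y)=p(w)\wedge\big(u(w)=y\big).$$
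*Then $\#_l\,r=p;\tau$.*

*Proof.* In $\mathsf{Bool}$ we have $r=(\langle p,u\rangle\otimes1_l);(1\otimes\mathsf{eq}_l);\mathsf{and}$. By [C.1] and then Lemma 3.2(3),
$$\#_l\,r=\langle p,u\rangle;\Big(\tau\otimes\big((1_l\otimes\eta^{\otimes l});\cap_l\big)\Big)=\langle p,u\rangle;(\tau\otimes\varepsilon_l)=p;\tau. \qquad ∎$$

**Theorem 3.5.** *A standard interpretation of a counting prop is an isomorphism.*

*Proof.* We first treat effects. Given $M:\mathbb F_2^n\to\mathbb N$, choose $k$ so that no value of $M$ exceeds $2^k$. Let $p(z,x)$ say that $x$, read in binary, is less than $M(z)$. Then $[\![\#_k\,p]\!]=M$, so the interpretation is surjective on effects.

Now take two effects $n\to0$ with the same matrix. By Lemma 3.3 they are $\#_k\,p$ and $\#_l\,q$ for some $p$ and $q$. For each $z$, the witness sets
$$P_z=\{x\in\mathbb F_2^k: p(z,x)=1\},\qquad Q_z=\{y\in\mathbb F_2^l:q(z,y)=1\}$$
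have the same size, so we may choose a bijection $\phi_z:P_z\to Q_z$. Define Boolean functions $u$ and $v$ by $u(z,x)=\phi_z(x)$ for $x\in P_z$ and $v(z,y)=\phi_z^{-1}(y)$ for $y\in Q_z$, with value zero elsewhere. Put
$$r(z,x,y)=p(z,x)\wedge\big(u(z,x)=y\big),\qquad r'(z,y,x)=q(z,y)\wedge\big(v(z,y)=x\big).$$
Both predicates say that $(x,y)$ lies on the graph of $\phi_z$. Hence $r=(1_n\otimes\sigma_{k,l});r'$, and
$$\#_k\,p\;=\;\#_{k+l}\,r\;=\;\#_{l+k}\,r'\;=\;\#_l\,q .$$
The first equality is Lemma 3.4 for $p$ and $u$, precomposed with $1_n\otimes\eta^{\otimes k}$. The last is the same lemma for $q$ and $v$, precomposed with $1_n\otimes\eta^{\otimes l}$. The middle one holds because $\eta^{\otimes(k+l)};\sigma_{k,l}=\eta^{\otimes(l+k)}$. So the interpretation is injective on effects.

Finally, for an effect $E:n+m\to0$, put
$$E^\sharp=(1_n\otimes\cup_m);(E\otimes1_m)\ :\ n\to m.$$
The $(x,y)$ entry of $[\![E^\sharp]\!]$ is the entry of $[\![E]\!]$ at $(x,y)$, so every matrix is attained. By Lemma 3.2(2), every $D:n\to m$ equals $E^\sharp$ for $E=(D\otimes1_m);\cap_m$. Two maps with the same matrix therefore come from two effects with the same matrix, and so they are equal. ∎

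Both [C.1] and [C.2] hold for matrices. Applying the theorem to the prop that they present gives the following.

**Corollary 3.6.** *The prop $\mathsf{Mat}_2(\mathbb N)$ is obtained from $\mathsf{Bool}$ by freely adjoining $\eta$ and $\tau$ subject to [C.1] and [C.2].*

## 4 ZX&

In this section we check that ZX& is a counting prop. We group its identities by algebraic structure, following [5, Fig. 3] and the text around that figure.

**Definition 4.1** [5, §4]. ZX& is the self-dual compact closed prop generated by white spiders $Z_{n,m}:n\to m$, grey spiders $X^\alpha_{n,m}:n\to m$ with $\alpha\in\{0,\pi\}$, and a gate $\mathsf{and}:2\to1$. Abbreviate
$$\Delta=Z_{1,2},\qquad\varepsilon=Z_{1,0},\qquad\eta=Z_{0,1},$$
$$\mathsf{xor}=X^0_{2,1},\qquad\mathsf{false}=X^0_{0,1},\qquad\mathsf{true}=X^\pi_{0,1},\qquad\tau=X^\pi_{1,0}.$$
The identities are the following, with their mirror images.

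- **Spider laws.** Spiders are symmetric in their legs. White spiders joined by at least one wire fuse. Grey spiders joined by a single wire fuse, adding phases modulo $2\pi$. The phase-free two-legged spiders of either colour are the identity, the cup and the cap.
- **Boolean laws.** Equations [B.1]–[B.4] hold. These are the (co)monoid laws, the Hopf algebra with trivial antipode, the special bialgebra, and the distributive law [ZX&.17] of [5].
- **Conjunction law.** $\mathsf{and};\tau=\tau\otimes\tau$. This is [ZX&.16].

The dagger reflects diagrams. Diagrams are undirected, so the reflected and gate is the and gate with its legs bent. Appendix B comments on these conventions.

Interpret the generators as follows. The gate $\mathsf{and}$ is conjunction. A white spider is $\sum_{b\in\mathbb F_2}|b\cdots b\rangle\langle b\cdots b|$. A grey spider of phase $\alpha$ has entry $1$ when the bits on its legs sum to $\alpha/\pi$ modulo $2$, and entry $0$ otherwise.

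The identities hold for these matrices. Joined white spiders force all their wires to agree. For joined grey spiders, one parity condition determines the shared bit, and the other then becomes the condition of the fused spider. The Boolean laws are true of functions. The conjunction law says that $xy=1$ exactly when $x=y=1$. We obtain a prop morphism $[\![-]\!]$ from ZX& to $\mathsf{Mat}_2(\mathbb N)$, which preserves daggers, cups and caps.

**Theorem 4.2.** *This interpretation is an isomorphism. That is, ZX& is universal and complete for the prop of $2^n\times2^m$ matrices over $\mathbb N$.*

*Proof.* The Boolean laws and Lemma 2.2 give a prop morphism $J$ from $\mathsf{Bool}$ to ZX&. We have $[\![Jf]\!]=f$ for all $f$, since this holds for the generators.

Equation [C.1] is the conjunction law. For [C.2], note that $\mathsf{eq}(x,y)=x+y+1$, so $J\mathsf{eq}$ fuses to $X^\pi_{2,1}$. Hence $J\mathsf{eq};\tau=X^0_{2,0}$ is the cap, while $\eta;\Delta=Z_{0,2}$ is the cup. So [C.2] is the snake equation.

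By fusion, the spiders $Z_{1,m}$ and $X^\alpha_{n,1}$ lie in the image of $J$. With $\eta$ and $\tau$ they give
$$Z_{0,m}=\eta;Z_{1,m},\qquad X^\alpha_{n,0}=X^{\alpha+\pi}_{n,1};\tau,$$
and these include the cup and the cap. Bending legs gives all other spiders and the reflected and gate.

Thus ZX& is a counting prop and $[\![-]\!]$ is a standard interpretation. Apply Theorem 3.5. ∎

This finishes the proof of completeness. Comfort also identifies ZX& with a completion of the prop $\mathsf{TOF}$, which is generated by the Toffoli gate $\mathsf{tof}$ and the ancillae $|1\rangle$ and $\langle1|$ subject to the identities of [3]. To recover that result we use, as he does, the following description of $\mathsf{TOF}$.

**Theorem 4.3** [3]. *Evaluation of circuits is an isomorphism from $\mathsf{TOF}$ to the prop of partial injections $\mathbb F_2^n\to\mathbb F_2^m$. It takes the dagger to the converse.*

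In particular, $\mathsf{TOF}$ contains the copying map $\Delta$ and its converse $\nabla$.

**Definition 4.4** [5, §4]. The prop $\widehat{\mathsf{TOF}}$ is the pushout, over $\mathsf{TOF}$, of its counital and unital completions. Explicitly, it is obtained by freely adjoining $\varepsilon:1\to0$ and $\eta:0\to1$ subject to
$$\Delta;(1\otimes\varepsilon)=1,\qquad(1\otimes\eta);\nabla=1.$$
Its dagger exchanges $\eta$ and $\varepsilon$. Its cup is $\eta;\Delta$ and its cap is $\nabla;\varepsilon$.

Send each partial injection to the matrix of its graph, and send $\eta$ and $\varepsilon$ to the all-ones vectors. The two equations hold, so this defines a prop morphism $\widehat{\mathsf{TOF}}\to\mathsf{Mat}_2(\mathbb N)$. It preserves daggers, cups and caps.

**Lemma 4.5.** *With $\tau=\langle1|$, the prop $\widehat{\mathsf{TOF}}$ is a counting prop, and this morphism is a standard interpretation.*

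Appendix A gives the verification.

The translations of [5, §4] are as follows. Let $\mathsf{cnot}(x,y)=(x,x+y)$ and $\mathsf{cnot}'(x,y)=(x+y,y)$. The translation into $\widehat{\mathsf{TOF}}$ is given by
$$Z_{1,2}\mapsto(1\otimes|0\rangle);\mathsf{cnot},\qquad X^0_{1,2}\mapsto(1\otimes\eta);\mathsf{cnot}',\qquad X^\pi_{1,1}\mapsto\mathsf{not},$$
$$\eta\mapsto\eta,\qquad\mathsf{false}\mapsto|0\rangle,\qquad\mathsf{and}\mapsto(1_2\otimes|0\rangle);\mathsf{tof};(\varepsilon\otimes\varepsilon\otimes1),$$
and by the mirror images of these assignments. The translation into ZX& sends $\mathsf{tof}$ to the Boolean circuit $(x,y,z)\mapsto(x,y,z+xy)$, and sends $|1\rangle,\langle1|,\eta,\varepsilon$ to $\mathsf{true},\tau,\eta,\varepsilon$.

**Theorem 4.6.** *These translations are well defined. They are mutually inverse isomorphisms of dagger compact closed props between ZX& and $\widehat{\mathsf{TOF}}$.*

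*Proof.* By Theorem 4.2, Lemma 4.5 and Theorem 3.5, both props are isomorphic to $\mathsf{Mat}_2(\mathbb N)$ through their interpretations. Composing gives mutually inverse isomorphisms that preserve daggers, cups and caps, and that send each map to the unique map with the same matrix. Every assignment above preserves the matrix, so the translations agree with these isomorphisms on generators. ∎

## 5 Conclusion

Completeness of ZX& rests on one fact: the graph of a bijection can be described as the graph of a function in either direction. Lemma 2.2 makes this an equation between circuits, and Lemma 3.4 sums out whichever side is regarded as determined. Addition and multiplication of natural numbers never have to be carried out inside the calculus.

The proof also gives a test for other axiom systems. Any sound set of identities for these generators is complete as soon as it yields [B.1]–[B.4], [C.1] and [C.2], and expresses each generator through Boolean circuits, $\eta$ and $\tau$. This may help with the question of minimal axioms raised in [5], which we have not addressed.

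## References

1. N. de Beaudrap, A. Kissinger and K. Meichanetzidis. *Tensor network rewriting strategies for satisfiability and counting.* arXiv:2004.06455, 2020.
2. F. Bonchi and C. J. Cioffo. *Completeness for probabilistic Boolean tapes.* arXiv:2606.19017, 2026.
3. J. R. B. Cockett and C. Comfort. *The category TOF.* EPTCS 287 (2019), 67–84. arXiv:1804.10360.
4. B. Coecke and R. Duncan. *Interacting quantum observables: categorical algebra and diagrammatics.* New Journal of Physics 13 (2011), 043016.
5. C. Comfort. *The ZX&-calculus: A complete graphical calculus for classical circuits using spiders.* QPL 2020. arXiv:2004.05287.
6. T. Fox. *Coalgebras and Cartesian categories.* Communications in Algebra 4 (1976), 665–667.
7. D. Gao, R. A. Shaikh and A. Kissinger. *Graphical algebraic geometry: From ideals and varieties to quantum calculi.* arXiv:2605.13993, 2026.
8. B. Giles. *An investigation of some theoretical aspects of reversible computing.* PhD thesis, University of Calgary, 2014.
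9. Y. Lafont. *Towards an algebraic theory of Boolean circuits.* Journal of Pure and Applied Algebra 184 (2003), 257–310.
10. H. Tietze. *Über die topologischen Invarianten mehrdimensionaler Mannigfaltigkeiten.* Monatshefte für Mathematik und Physik 19 (1908), 1–118.
11. Q. Wang. *Completeness of algebraic ZX-calculus over arbitrary commutative rings and semirings.* arXiv:1912.01003.

## A Proof of Lemma 4.5

We construct $J$ by computing a function reversibly and discarding the extra output. This is the idea of the Cartesian completion [8, 5], but no result about that construction is needed. By Theorem 4.3, every true equation between partial injections holds in $\widehat{\mathsf{TOF}}$. In particular $\Delta$ is cocommutative, so $\varepsilon_n=\varepsilon^{\otimes n}$ is a two-sided counit for $\Delta_n$.

**Discarding injections.** Let $i:n\to m$ be a total injection. Then
$$\Delta_n;(i\otimes1_n)=i;\Delta_m;(1_m\otimes i^\dagger),$$
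since both sides send $x$ to $(i(x),x)$. Postcomposing with $\varepsilon_m\otimes\varepsilon_n$ gives
$$i;\varepsilon_m=i;i^\dagger;\varepsilon_n=\varepsilon_n.\tag{A.1}$$

**The morphism $J$.** For a Boolean function $f:n\to m$, the pairing $\langle f,1_n\rangle$ is injective, so we may put
$$Jf=\langle f,1_n\rangle;(1_m\otimes\varepsilon_n).$$
This map has matrix $f$. Suppose $h:n\to k$ is any function for which $\langle f,h\rangle$ is injective. Then
$$\langle f,h\rangle;(\Delta_m\otimes1_k)=\langle f,1_n\rangle;(1_m\otimes\langle f,h\rangle),$$
since both sides send $x$ to $(f(x),f(x),h(x))$. Postcomposing with $1_m\otimes\varepsilon_{m+k}$ and using (A.1) gives
$$\langle f,h\rangle;(1_m\otimes\varepsilon_k)=Jf.\tag{A.2}$$

Taking $k=0$ shows that $J$ fixes injections, including identities and symmetries. The maps $Jf;Jg$ and $Jf\otimes Jg$ are, respectively, the injections
$$x\mapsto\big(g(f(x)),f(x),x\big),\qquad (x,x')\mapsto\big(f(x),g(x'),x,x'\big),$$
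each followed by discarding its last two blocks. By (A.2) they equal $J(f;g)$ and $J(f\otimes g)$. So $J$ is a prop morphism. Its image contains $\mathsf{tof}$, $|1\rangle$ and $\varepsilon$, and the remaining generators are $\eta$ and $\tau$.

**The two equations.** Let $p:n\to1$ be a predicate whose true set is the image of an injection $i:k\to n$. Then $\langle p,1_n\rangle;(\tau\otimes1_n)=i^\dagger;i$, as both sides are the partial identity on that set. By (A.1),
$$Jp;\tau=i^\dagger;i;\varepsilon_n=i^\dagger;\varepsilon_k.$$
Taking $p=\mathsf{and}$ and $i=|1\rangle\otimes|1\rangle$ gives [C.1]. Taking $p=\mathsf{eq}$ and $i=\Delta$ gives $J\mathsf{eq};\tau=\nabla;\varepsilon$. Since $(1\otimes\Delta);(\nabla\otimes1)=\nabla;\Delta$ as partial injections, the left side of [C.2] is
$$(1\otimes\eta);\nabla;\Delta;(\varepsilon\otimes1)=1.\qquad∎$$

## B Remarks on the identities of ZX&

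These remarks concern the reading of Definition 4.1. The proofs above do not use them.

**Two redundant laws.** Two of the Boolean laws follow from the other identities, so it makes no difference whether they are listed as axioms.

The first is $\mathsf{true};\varepsilon=1_0$. It follows by discarding the output of $(\mathsf{false}\otimes\mathsf{true});\mathsf{and}=\mathsf{false}$.

The second is the Hopf law $\Delta;\mathsf{xor}=\varepsilon;\mathsf{false}$, by the usual argument [4]. Put $\zeta=X^0_{1,0}$, so that $\mathsf{xor};\zeta$ is the cap, and consider
$$H=(1\otimes\eta);\mathsf{xor};\Delta;(1\otimes\zeta).$$
The bialgebra law and the snake equation give
$$H=(\Delta\otimes\mathrm{cup});(1\otimes\sigma_{1,1}\otimes1);(\mathsf{xor}\otimes\mathrm{cap})=\Delta;\mathsf{xor}.$$
Bending one leg of $\mathsf{false};\Delta=\mathsf{false}\otimes\mathsf{false}$ gives $\Delta;(1\otimes\zeta)=\zeta;\mathsf{false}$. So also $H=(1\otimes\eta);\mathrm{cap};\mathsf{false}=\varepsilon;\mathsf{false}$.

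**The white scalar.** The summary table in [5, Fig. 3] calls the white Frobenius algebra "extra special". We read this as "special". The scalar $\eta;\varepsilon$ denotes $2$, so the extra law $\eta;\varepsilon=1_0$ would be unsound over $\mathbb N$.

**The reflected and gate.** The convention that $\mathsf{and}^\dagger$ is $\mathsf{and}$ with its legs bent is necessary for the theorem. Suppose instead that $\mathsf{and}^\dagger$ were an independent generator, subject only to the mirrored identities. Interpret a wire as $V=\mathbb F_2^3$, in matrices over $\mathbb N$. Let white spiders copy and grey spiders add, with the phase $\pi$ standing for $e_1+e_2+e_3$.

The bases $\{e_1,e_2,e_3\}$ and $\{e_1,e_1+e_2,e_1+e_3\}$ are the atoms of two different Boolean ring multiplications on $V$, both with unit $e_1+e_2+e_3$. Interpret $\mathsf{and}$ as the first and $\mathsf{and}^\dagger$ as the transpose of the second. All the identities and their mirror images then hold, but $\mathsf{and}^\dagger$ differs from the bent and gate. An equation true in $\mathsf{Mat}_2(\mathbb N)$ would therefore be underivable.
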